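\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{An Anti-Folk Theorem for Pricing Algorithms:\\ Naive Analytics as the Unique Robust Outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Patient firms in a linear oligopoly may choose any pricing algorithm that uses their own prices and sales. We require the algorithms to be mutual best replies whatever the unknown demand level and its transient shocks turn out to be. Such algorithms exist. If their prices settle, then arbitrarily little uncertainty about the demand level leaves a single long-run outcome, for any number of asymmetric multiproduct firms. That outcome is the naive analytics equilibrium of Berman and Heller (2020), in which firms price as if they misjudged the elasticity of demand. In duopolies and symmetric oligopolies with unbounded uncertainty, the same outcome is forced with no restriction on strategies, even when firms have a mediator and can make side payments.\\
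\textbf{Keywords}: Algorithmic pricing, collusion, secret price cuts, ex post equilibrium, consistent conjectures.\\
\textbf{JEL Classification}: C73, D43, D83, L13.
\end{abstract}

\section{Introduction}

Theories of algorithmic pricing usually fix a family of algorithms and ask where prices go. The answer depends on the family (see, e.g., Calvano et al., 2020; Hansen et al., 2021; Brown and MacKay, 2023). Fixing a family has seemed unavoidable, because a firm that may choose any algorithm is playing a repeated game, and the folk theorem leaves the prices of patient firms largely undetermined.

Berman and Heller (2020) let competition do part of the choosing. Each of their firms selects the bias with which it estimates its demand slope, and in the resulting \emph{naive analytics equilibrium} the firms underestimate price elasticities. Yet each firm selects only one number. The model does not say whether its prediction survives once firms can condition on history, send signals through prices, and punish each other.

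In this paper we show that the prediction survives and, under the conditions described below, is the only one that does. Algorithms that see only their own firm's data, and that must perform well at a range of demand levels, are forced to the naive analytics outcome. The bias is thus derived from equilibrium among general algorithms.

\paragraph{Highlights of the Model}
Firms post prices every day and face linear demand with unknown intercepts. Each observes only its own prices and sales, and maximizes its long-run average profit. A profile of algorithms is a \emph{robust equilibrium} if no firm could do better with another algorithm, for any of the possible demand paths. This is the usual notion of ex post equilibrium.

\paragraph{Summary of Results}
We first show that gradient ascent with a suitably biased slope is a robust equilibrium against all deviations (Proposition \ref{prop:exist}). Our main result is the converse (Theorem \ref{thm:main}). Suppose that demand may have transient shocks, and that its long-run level lies in an open set, however small. Then every robust equilibrium whose prices settle yields the naive analytics prices. The theorem covers any number of firms and products, with substitutes or complements, and it needs no symmetry, continuity or bound on memory.

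A cartel might try to escape through perpetual price wars, communication or side payments. Theorem \ref{thm:cartel} allows all three, along with noise and randomization, and it requires robustness only to a constant demand level with an unbounded range. The naive analytics outcome is still the only one in duopolies and in a class of oligopolies that includes all symmetric ones. In symmetric markets, uncertainty about market size alone caps the cartel's profit at the naive analytics level.

\paragraph{Related Literature and Contribution}
The outcome that we single out is not new. With linear demand it coincides with the consistent conjectures equilibrium of Bresnahan (1981) and with a linear supply function equilibrium, and Malamud and Rostek (2017) study a matrix version of its fixed-point equation. The idea that uncertainty selects such an outcome is due to Robson (1981), Turnbull (1983) and Klemperer and Meyer (1989). In those papers firms commit once to a static schedule. Here they post prices in an infinitely repeated game, where the obstacle to uniqueness is the use of history.

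Our game is the secret price-cutting game of Stigler (1964), and the link between unknown demand and conjectures appears in Riordan (1985). The closest results on repeated games point in the opposite direction from ours. Fudenberg and Yamamoto (2010) and Sugaya and Yamamoto (2020) prove ex post folk theorems with finitely many states. Yamamoto (2014) sustains cooperation in secret price-cutting with unknown demand, and Harrington and Skrzypacz (2011) sustain it with sales reports and transfers. With our continuum of states, a small price cut looks exactly like another demand level. Known limits on collusion rest on frequent actions (Sannikov and Skrzypacz, 2007), on many players (Pai et al., 2014), or on ex post incentives with private costs (Miller, 2012). We know of no earlier result that reduces the outcomes of a fixed patient oligopoly to a single point other than the static Nash equilibrium.

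Robust equilibrium is a version of the learning equilibrium of Brafman and Tennenholtz (2004). Schipper (2015) shows that uncoupled rules which always learn Nash equilibrium fail such a test, and we identify what the rules that pass it must learn in our setting. Recent papers derive non-Nash prices from particular estimation procedures (Light and Wang, 2026; Baek et al., 2026), or let firms choose a learning rate (Ashkenazi-Golan et al., 2026). Our results do not depend on a parametric family.

We borrow three tools. The coordinates in Claim \ref{claim:waves} are the power waves of circuit theory (Kurokawa, 1965). Deriving convexity from incentive constraints follows Rochet (1987), and integrating those constraints by parts follows Armstrong (1996).

\paragraph{Structure}
Section \ref{sec:example} gives an example and Section \ref{sec:model} the model. Section \ref{sec:results} states the results, Section \ref{sec:apps} applies them, and Section \ref{sec:policy} discusses competition policy. The main results are accompanied by sketches, and their complete proofs are in the appendix.

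\section{Motivating Example}\label{sec:example}

Take the duopoly of Berman and Heller, with zero costs and demand $q_i=a_i-x_i+0.8x_{-i}$. When $a_1=a_2=20$, the Bertrand price is $16.7$ and the cartel price is $50$. A firm cannot see its rival's price, but it can compute $z_i=q_i+x_i=a_i+0.8x_{-i}$. Suppose that both firms post
\[
\hat x+\lambda\,(z_i-20-0.8\hat x),\qquad 0\le\lambda<1.25,
\]
where $z_i$ is yesterday's value. Against this rule, a lasting unit increase in price raises the rival's price by $0.8\lambda$. A patient firm therefore faces the demand slope $1-0.64\lambda$, and its optimal price satisfies $x_i=z_i/(2-0.64\lambda)$.

If demand is known, the rules are mutual best replies whenever $\hat x=20/(1.2-0.64\lambda)$. Every price in $[16.7,50)$ is then an equilibrium price.

\begin{table}[h]
\centering
\caption{Equilibria when demand is known}\medskip
\begin{tabular}{|c|c|c|c|}\hline
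Actual response $\lambda$ & Price $\hat x$ & Profit & Optimal response $1/(2-0.64\lambda)$\\\hline
0 & 16.7 & 278 & 0.5\\
0.625 & 25 & 375 & 0.625\\
1 & 35.7 & 459 & 0.735\\\hline
\end{tabular}
\end{table}

Now let $a_i$ be slightly uncertain. The rule moves the price by $\lambda$ per unit of $z_i$, whereas the firm would like to move it by $1/(2-0.64\lambda)$. The two agree only at $\lambda=0.625$. Each firm then charges $25$ and behaves as if its demand slope were $0.6$ instead of $1$, which is the naive analytics equilibrium.

This calculation covers only linear rules with one day of memory. General algorithms can exchange coded reports of their sales, check the reports against each other, and punish discrepancies. Our task is to show that none of this helps.

\section{Model and Solution Concept}\label{sec:model}

\subsection{Underlying Game}

There are $n\ge2$ firms. Firm $i$ sells $k_i$ products, and $k=\sum_ik_i$. On day $t=1,2,\dots$ it posts a vector $x_{it}\in\R^{k_i}$ of prices, measured net of constant marginal costs. Sales and profits are
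\[
q_t=a_t-Bx_t,\qquad \pi_{it}=x_{it}\cdot q_{it}.
\]
Subscripts on matrices refer to the blocks that belong to firms, and $-i$ stands for the rivals of firm $i$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm.

\begin{assumption}[Law of demand]\label{ass}
There is $\beta>0$ such that $x\cdot Bx\ge\beta|x|^2$ for all $x\in\R^k$.
\end{assumption}

The matrix $B$ need not be symmetric. As is common in linear-quadratic models, prices and sales may be any real numbers. Our proofs use this, since they shift a firm's prices in both directions.

\subsection{Algorithms and Robust Equilibrium}

An \emph{algorithm} of firm $i$ is a sequence of Borel functions that map its past prices and sales to its next prices. It may be tailored to $B$. In particular, the uniqueness results below also cover algorithms that have to estimate $B$.

A sequence $(z_t)$ \emph{settles at} $z$ if $\frac1T\sum_{t\le T}|z_t-z|^2\to0$. This is weaker than convergence. It permits any finite initial phase, and bounded experiments that go on forever with vanishing frequency. Let $\Theta\subseteq\R^k$ be the set of possible long-run demand levels. A demand path $(a_t)$ is \emph{admissible} if it settles at a point of $\Theta$.

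\begin{defn}
A profile of algorithms is a \emph{robust equilibrium on $\Theta$} if
\[
\limsup_{T\to\infty}\frac1T\sum_{t\le T}(\pi'_{it}-\pi_{it})\le0
\]
for every admissible path, every firm $i$ and every alternative algorithm of that firm, where $\pi'_{it}$ is its profit after deviating. The profile \emph{settles on $\Theta$} if its prices settle on every admissible path.
\end{defn}

The settling requirement concerns only equilibrium play. The limit may depend on the whole demand path, and play after a deviation need not settle.

\subsection{The Naive Analytics Outcome}

Suppose that each rival $j$ of firm $i$ keeps $q_j=D_jx_j$. Firm $i$ then faces a linear residual demand, whose slope is the right side of \eqref{eq:D} below. The equation says that the rule $q_i=D_ix_i$ is optimal against this residual demand.

\begin{claim}\label{claim:D}
There is a block-diagonal matrix $D$ such that $D+D^\top$ is positive definite and
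\begin{equation}\label{eq:D}
D_i^\top=B_{ii}-B_{i,-i}(B_{-i,-i}+D_{-i})^{-1}B_{-i,i}\qquad\text{for every }i.
\end{equation}
\end{claim}

We fix such a $D$ and call $x^*(a)=(B+D)^{-1}a$ the \emph{naive analytics outcome}. Proposition \ref{prop:exist} and Theorem \ref{thm:main} together imply that $D$ is unique. For single-product firms, $q_i=D_ix_i$ is the first-order condition of a firm that multiplies its true slope $B_{ii}$ by $\alpha_i^*=D_i/B_{ii}$. By \eqref{eq:D} each such bias is optimal given the others, so $(\alpha^*,x^*(a))$ is a naive analytics equilibrium in the sense of Berman and Heller.

The following change of variables underlies all our proofs. Let $R=(D+D^\top)/2$ and
\[
v=\tfrac12R^{-1/2}(q+D^\top x),\qquad w=\tfrac12R^{-1/2}(Dx-q),\qquad y=R^{1/2}x^*(a).
\]
The pair $(v_i,w_i)$ is an invertible linear function of $(x_i,q_i)$. The variable $w_i$ measures how far firm $i$ prices above the naive rule, and $y$ is a relabeling of the demand level.

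\begin{claim}\label{claim:waves}
Let $S=2R^{1/2}(B+D)^{-1}R^{1/2}-I$. The equation $q=a-Bx$ is equivalent to $v=y+Sw$. Moreover,
\[
x_i\cdot q_i=|v_i|^2-|w_i|^2,\qquad S_{ii}=0,\qquad \sigma:=\|S\|<1 .
\]
\end{claim}

Both claims are proved in Appx.\ \ref{app:claims}. The naive analytics outcome is $w=0$. A firm that chooses $w_i\ne0$ pays $|w_i|^2$ and shifts its rivals' $v_j$, so it can gain only if they reciprocate.

\section{General Results}\label{sec:results}

\subsection{Existence}

The \emph{naive algorithm} starts at any price and performs gradient ascent on profit, with $D_i$ in place of the true slope:
\[
x_{i,t+1}=x_{it}+\eta_t\,(q_{it}-D_ix_{it}),\qquad \eta_t=(t+t_0)^{-1/2}.
\]

\begin{prop}\label{prop:exist}
For large $t_0$, the naive algorithms form a robust equilibrium on $\R^k$. If demand settles at $a$, then prices settle at $x^*(a)$. Both statements hold in expectation if i.i.d.\ noise with mean zero and finite variance is added to sales.
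\end{prop}

\begin{proof}[Sketch of proof; proof in Appx.\ \ref{app:exist}]
By \eqref{eq:D}, a deviator's first-order gain depends on its conduct only through its rivals' price revisions, and these telescope. The law of demand controls the second-order gain.
\end{proof}

\subsection{Uniqueness}

\begin{thm}\label{thm:main}
Let $\Theta\subseteq\R^k$ be open and nonempty. Suppose that a profile of algorithms settles on $\Theta$ and is a robust equilibrium on $\Theta$. Then on every demand path that settles at some $a\in\Theta$, prices settle at $x^*(a)$.
\end{thm}

\begin{proof}[Sketch of proof; proof in Appx.\ \ref{app:main}]
A firm can shift its prices and feed its algorithm shifted sales, so that the rivals believe demand to be different. This makes its equilibrium profit, up to a quadratic term, convex along the directions that it can fake. Hence it is twice differentiable along them almost everywhere.

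Next, histories that different firms experience on different demand paths can be combined into the play on a single admissible path. This forces the local response of each firm's rivals to be a projection of rank at most $k_i$. A lower rank would mean that the rivals hold the firm rigidly in place in some direction. A divergence identity shows that the ranks sum to $k$, so no firm is held in this way. Each algorithm then obeys a linear rule locally, and the rules must vanish because $S$ is a contraction. An induction on sets of firms removes the exceptional null sets.
\end{proof}

\subsection{Explicit Cartels}

We now drop the settling requirement and give the firms every standard tool of collusion. Each firm sells one product. Demand is $q_t=a+\varepsilon_t-Bx_t$, where $a\in\Theta$ is constant and unknown. The shocks $\varepsilon_t$ are i.i.d.\ with mean zero and finite variance (possibly zero), and their law does not depend on $a$.

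Between days, firms exchange private messages with a mediator, who sees only the messages and can enforce payments. Everyone may randomize. A \emph{cartel} is a profile of Borel strategies for the firms and the mediator, with square-integrable prices and integrable payments. A firm's payoff is its profit plus the payments that it receives.

\begin{defn}\label{def:cartel}
A cartel is \emph{$\epsilon$-robust on $\Theta$} if the following hold for every $a\in\Theta$.
\begin{enumerate}
\item[(i)] Each firm's expected average payoff converges to some $V_i(a)\ge0$.
\item[(ii)] The expected average of the total payment to the firms has $\limsup$ at most $0$.
\item[(iii)] No unilateral deviation gives firm $i$ an expected average payoff whose $\limsup$ exceeds $V_i(a)+\epsilon(1+|a|^2)$.
\end{enumerate}
It is \emph{robust} if this holds with $\epsilon=0$.
\end{defn}

By Proposition \ref{prop:exist}, robust cartels exist. We measure a cartel's distance from the naive analytics outcome by
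\[
\Delta(a)=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\E|x_t-x^*(a)|^2 .
\]
Let $s_i$ be the $i$-th column of $S$. Call the market \emph{symmetric} if $B_{ii}=b$ and $B_{ij}=-c\ne0$ for all $i\ne j$.

\begin{thm}\label{thm:cartel}~
\begin{enumerate}
\item Let $n=2$ and $B_{12}B_{21}\ne0$, and let $\Theta$ consist of all $a$ for which both coordinates of $x^*(a)$ are positive. Every robust cartel has $\Delta(a)=0$ for every $a\in\Theta$.
\item Let the market be symmetric, and let $\Theta=\{\theta\one:\theta>\theta_0\}$ for some $\theta_0\ge0$. In every robust cartel and at every $a\in\Theta$, the total payoff $\sum_iV_i(a)$ is at most the total profit at $x^*(a)$.
\item Let $\Theta=\R^n$, and suppose that
\begin{equation}\label{eq:cond}
n(n+1)\max_i|s_i|^2-2\min_i|s_i|^2<n+2 .
\end{equation}
This holds in every symmetric market, and whenever $\max_i|s_i|^2\le1/n$. Every robust cartel has $\Delta(a)=0$ for almost every $a$. More generally, there are a constant $C$ and a positive probability density $\psi$, depending only on $B$, such that $\int\Delta\psi\le C\sqrt\epsilon$ for every $\epsilon$-robust cartel with $\epsilon\le1$.
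\end{enumerate}
\end{thm}

\begin{proof}[Sketch of proof; proof in Appx.\ \ref{app:cartel}]
A firm that is asked to price high can cut its price and let its rivals blame demand. To deter this, its payoff must rise with demand. Hence any gain over the naive analytics outcome must grow faster than the square of the demand level, and even a monopolist's profit does not grow that fast.
\end{proof}

Parts 1 and 2 involve only demand levels at which the naive analytics prices and sales are positive. Part 3 uses all levels.

\subsection{Summary of Results}

\begin{table}[h]
\centering\small
\caption{Long-run outcomes of robust equilibria}\medskip
\begin{tabular}{|l|l|l|l|}\hline
Market & Unknown demand & Strategies & Outcome\\\hline
Any (Thm.\ \ref{thm:main}) & Any open set, with transients & Prices settle & $x^*$\\
Duopoly (Thm.\ \ref{thm:cartel}.1) & Constant, with $x^*$ positive & Any cartel & $x^*$\\
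Symmetric (Thm.\ \ref{thm:cartel}.2) & Constant, common level & Any cartel & Profit at most that at $x^*$\\
Condition \eqref{eq:cond} (Thm.\ \ref{thm:cartel}.3) & Constant, any level & Any cartel & $x^*$ almost everywhere\\\hline
\end{tabular}
\end{table}

\section{Applications}\label{sec:apps}

\subsection{Price Competition}

Berman and Heller study the demand $q_i=a_i-b_ix_i+c_i\sum_j\omega_jx_j$. The weights $\omega_j$ are positive and sum to one, the $c_i$ have a common sign, and $0<|c_i|<b_i$. Multiplying firm $i$'s sales by $\omega_i/|c_i|$ leaves its incentives unchanged. It turns $B$ into $\operatorname{diag}(\omega_ib_i/|c_i|)\mp\omega\omega^\top$, which is positive definite. Theorem \ref{thm:main} therefore covers all these demand systems. In a duopoly, \eqref{eq:D} gives their formula $\alpha_1^*=\alpha_2^*=\sqrt{1-B_{12}B_{21}/(B_{11}B_{22})}$, now as a property of every robust equilibrium that settles.

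\begin{cor}
Let $B$ be a symmetric matrix that is not block diagonal, and let $\Theta$ be open and nonempty. Algorithms whose prices settle at the Bertrand equilibrium on every admissible path are not a robust equilibrium on $\Theta$.
\end{cor}

\begin{proof}
Bertrand prices satisfy $q_i=B_{ii}x_i$. If they equal $x^*$ on an open set, then $D_i=B_{ii}$ for all $i$. The inverse in \eqref{eq:D} is then symmetric and positive definite, so \eqref{eq:D} forces $B_{-i,i}=0$ for all $i$.
\end{proof}

\subsection{Quantity Competition}

Suppose instead that each firm chooses its quantities and observes its own market-clearing prices. This is our model with the roles of $x$ and $q$ exchanged, and with $B^{-1}$ in place of $B$.

\begin{cor}
Under the hypotheses of Theorem \ref{thm:main}, quantity-setting algorithms yield the same long-run prices and sales as price-setting algorithms.
\end{cor}

\begin{proof}
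Equation \eqref{eq:D} says that if the rivals keep $q_j=D_jx_j$, then changes in firm $i$'s prices and sales satisfy $dq_i=-D_i^\top dx_i$. Equivalently, if they keep $x_j=D_j^{-1}q_j$, then $dx_i=-(D_i^{-1})^\top dq_i$. So $D^{-1}$ solves \eqref{eq:D} for $B^{-1}$, and the outcome again satisfies $q=Dx$.
\end{proof}

\subsection{Seasonal Demand and Price Cycles}

Fix $m\ge1$, and allow the limit in the definition of settling to be an $m$-periodic sequence. Let $\Theta$ be an open set of such sequences. Theorem \ref{thm:main} remains true, with limit prices $x^*(a_t)$ on each day of the cycle. Indeed, its proof applies with each $\R^{k_i}$ replaced by $(\R^{k_i})^m$, because its first step works day by day and the other steps concern only limits. For existence, each firm runs a separate naive algorithm for each day of the cycle. So price cycles of length $m$ cannot support collusion if the algorithms must also cope with slight seasonality of that length.

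\section{Implications for Competition Policy}\label{sec:policy}

A natural remedy for algorithmic collusion is to confine each algorithm to its own firm's data. Within our model, this remedy removes the folk theorem but does not restore Bertrand competition. In Section \ref{sec:example} it leaves the price at $25$, half again as high as the Bertrand price. An economist who knows $B$ and assumes Bertrand conduct would infer only the fraction $\alpha_i^*$ of each true margin. This error in merger analysis, which Berman and Heller identified for biased analysts, therefore arises under every robust equilibrium that settles.

Two examples show that the hypotheses of our theorems matter.

\begin{example}[Observed prices]
Suppose that rivals' prices are observed. Let $x^{NE}$ be the Bertrand equilibrium at $a^0$, and let $\hat x$ give every firm strictly more at $a^0$. Each firm posts $\hat x_i$ until someone departs from $\hat x$, and posts $x_i^{NE}$ afterwards. A deviator's long-run profit is at most its best-reply profit against $x^{NE}_{-i}$, which is continuous in the demand level. So this profile settles and is robust on a neighborhood of $a^0$.
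\end{example}

\begin{example}[Side payments with narrow uncertainty]
Let there be no noise, let $\Pi(a)$ be the maximal joint profit, and put $P=\frac{n-1}{n}\sup_\Theta\Pi$. Suppose that $\inf_\Theta\Pi\ge P$. On day 1 the firms post zero prices and report their sales, which reveals $a$. From then on the mediator recommends the prices that maximize joint profit. Following Groves (1973), it pays each firm the profits reported by its rivals, minus $P$. Each firm's payoff is the joint profit minus $P$, so obedience and truthful reports are optimal. Payoffs are nonnegative, and the payments sum to $(n-1)\Pi(a)-nP\le0$. Full collusion is therefore robust, and Theorem \ref{thm:cartel} does need wide uncertainty.
\end{example}

\section{Conclusion}

When algorithms see only their own data and must be optimal at a range of demand levels, the freedom to use history adds no outcomes in the settings that we have studied. What remains is the naive analytics equilibrium. Even a firm that knows its demand slope ends up pricing as if it had the biased estimate.

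Our results rely on linear demand, unconstrained prices and ex post optimality. We do not treat nonlinear demand or equilibria that hold only for a particular prior. Theorem \ref{thm:main} concerns deterministic algorithms whose prices settle. Theorem \ref{thm:cartel} removes both restrictions, but not in every market. Which asymmetric markets with three or more firms admit other robust cartels remains open.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Ambrosio, L., N. Fusco, and D. Pallara (2000). \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press.

Armstrong, M. (1996). Multiproduct nonlinear pricing. \emph{Econometrica} 64.

Ashkenazi-Golan, G., E. Plumb, C. Possnig, and Y. Zhang (2026). Delegate pricing to algorithms: When slow and steady wins the race. arXiv:2610.11675.

Baek, J., V. Farias, and F. Wu (2026). Misspecified estimate-then-optimize leads to supra-competitive prices. arXiv:2605.16064.

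Berman, R. and Y. Heller (2020). Naive analytics equilibrium. arXiv:2010.15810.

Brafman, R. and M. Tennenholtz (2004). Efficient learning equilibrium. \emph{Artificial Intelligence} 159.

Bresnahan, T. (1981). Duopoly models with consistent conjectures. \emph{American Economic Review} 71.

Brown, Z. and A. MacKay (2023). Competition in pricing algorithms. \emph{American Economic Journal: Microeconomics} 15.

Calvano, E., G. Calzolari, V. Denicol\`o, and S. Pastorello (2020). Artificial intelligence, algorithmic pricing, and collusion. \emph{American Economic Review} 110.

Fudenberg, D. and Y. Yamamoto (2010). Repeated games where the payoffs and monitoring structure are unknown. \emph{Econometrica} 78.

Groves, T. (1973). Incentives in teams. \emph{Econometrica} 41.

Hansen, K., K. Misra, and M. Pai (2021). Algorithmic collusion: Supra-competitive prices via independent algorithms. \emph{Marketing Science} 40.

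Harrington, J. and A. Skrzypacz (2011). Private monitoring and communication in cartels: Explaining recent collusive practices. \emph{American Economic Review} 101.

Klemperer, P. and M. Meyer (1989). Supply function equilibria in oligopoly under uncertainty. \emph{Econometrica} 57.

Kurokawa, K. (1965). Power waves and the scattering matrix. \emph{IEEE Transactions on Microwave Theory and Techniques} 13.

Light, B. and W. Wang (2026). Conjectural variations in competitive dynamic pricing: A learning foundation via experimentation design and feedback structure. arXiv:2602.12888.

Malamud, S. and M. Rostek (2017). Decentralized exchange. \emph{American Economic Review} 107.

Miller, D. (2012). Robust collusion with private information. \emph{Review of Economic Studies} 79.

Pai, M., A. Roth, and J. Ullman (2014). An anti-folk theorem for large repeated games with imperfect monitoring. arXiv:1402.2801.

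Riordan, M. (1985). Imperfect information and dynamic conjectural variations. \emph{RAND Journal of Economics} 16.

Robson, A. (1981). Implicit oligopolistic collusion is destroyed by uncertainty. \emph{Economics Letters} 7.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16.

Sannikov, Y. and A. Skrzypacz (2007). Impossibility of collusion under imperfect monitoring with flexible production. \emph{American Economic Review} 97.

Schipper, B. (2015). Strategic teaching and learning in games. arXiv:1504.06341.

Stigler, G. (1964). A theory of oligopoly. \emph{Journal of Political Economy} 72.

Sugaya, T. and Y. Yamamoto (2020). Common learning and cooperation in repeated games. \emph{Theoretical Economics} 15.

Turnbull, S. (1983). Choosing duopoly solutions by consistent conjectures and by uncertainty. \emph{Economics Letters} 13.

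Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

Yamamoto, Y. (2014). Individual learning and cooperation in noisy repeated games. \emph{Review of Economic Studies} 81.
\par}

\appendix
\section{Technical Proofs}

Throughout, $C$ denotes a constant that may change from line to line.

\subsection{Proofs of Claims \ref{claim:D} and \ref{claim:waves}}\label{app:claims}

Let $\mathcal K$ be the set of block-diagonal matrices $D$ such that $D+D^\top$ is positive semidefinite and $\|D\|\le\|B\|+\|B\|^2/\beta$. This set is compact and convex. Write $Z_i(D)$ for the right side of \eqref{eq:D}. On $\mathcal K$ the inverse in \eqref{eq:D} has norm at most $1/\beta$, so $Z_i$ is continuous and obeys the norm bound that defines $\mathcal K$. Given $x_i$, put $x_{-i}=-(B_{-i,-i}+D_{-i})^{-1}B_{-i,i}x_i$. Then $(Bx)_i=Z_ix_i$ and $(Bx)_{-i}=-D_{-i}x_{-i}$, so
\[
x_i\cdot Z_ix_i=x\cdot Bx+x_{-i}\cdot D_{-i}x_{-i}\ge\beta|x_i|^2 .
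\]
Thus $D\mapsto\operatorname{diag}(Z_i(D)^\top)$ maps $\mathcal K$ into itself. Brouwer's theorem gives a fixed point, and the last inequality shows that its symmetric part is positive definite. This proves Claim \ref{claim:D}.

For Claim \ref{claim:waves}, note that $v+w=R^{1/2}x$ and $v-w=R^{-1/2}\big(q+\frac12(D^\top-D)x\big)$. Taking the inner product within block $i$ gives $|v_i|^2-|w_i|^2=x_i\cdot q_i$. The demand equation is equivalent to $(B+D)x=a+2R^{1/2}w$, hence to $v+w=y+(S+I)w$. By block inversion and \eqref{eq:D}, the $i$-th diagonal block of $(B+D)^{-1}$ is $(D_i+Z_i)^{-1}=(2R_i)^{-1}$, so $S_{ii}=0$. Finally, take $a=0$ and any $w\ne0$. The corresponding $x=2(B+D)^{-1}R^{1/2}w$ is nonzero, and $|Sw|^2-|w|^2=-x\cdot Bx<0$. \qed

\subsection{Proof of Proposition \ref{prop:exist} (Existence)}\label{app:exist}

We treat the case with noise $\varepsilon_t$, which may be zero. Write $x^*=x^*(a)$, $q^*=Dx^*$, $e_t=a_t-a$, $\tilde x_t=x_t-x^*$ and $\tilde q_t=q_t-q^*=e_t+\varepsilon_t-B\tilde x_t$. Put $f_t=q_t-Dx_t=\tilde q_t-D\tilde x_t$ and $\zeta_t=1/\eta_t-1/\eta_{t-1}$, so that $0<\zeta_t\le\eta_{t-1}$.

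Let $F$ be the set of firms that use the naive algorithm. Since $\tilde x_{F,t+1}=\tilde x_{Ft}+\eta_tf_{Ft}$ and $\tilde x_F\cdot D_F\tilde x_F\ge0$,
\[
\frac{|\tilde x_{F,t+1}|^2}{2\eta_t}-\frac{|\tilde x_{Ft}|^2}{2\eta_{t-1}}
\le\tilde x_{Ft}\cdot\tilde q_{Ft}+\frac{\eta_t}{2}|f_t|^2+\frac{\zeta_t}{2}|\tilde x_t|^2 .
\]
We also have $\E\,\tilde x_t\cdot\tilde q_t\le|e_t|^2/\beta-\frac34\beta\,\E|\tilde x_t|^2$ and $\E|f_t|^2\le C(1+|e_t|^2+\E|\tilde x_t|^2)$, where the last constant depends only on $B$ and the noise. Choose $t_0$ so large that the terms in $\eta_t$ and $\zeta_t$ contribute at most $\frac14\beta\,\E|\tilde x_t|^2$. Summing over $t$ gives
\begin{equation}\label{eq:energy}
\E\sum_{t\le T}\Big(\sum_{j\notin F}\tilde x_{jt}\cdot\tilde q_{jt}+\frac\beta2|\tilde x_t|^2\Big)+\frac{\E|\tilde x_{F,T+1}|^2}{2\eta_T}\le C\sum_{t\le T}(|e_t|^2+\eta_t)=o(T).
\end{equation}
When $F$ contains all firms, this shows that prices settle at $x^*$. Average profits then converge to $x_i^*\cdot q_i^*$.

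Now let firm $i$ deviate, so that $F=-i$. Its gain on day $t$ is
\[
x_{it}\cdot q_{it}-x_i^*\cdot q_i^*=\tilde x_{it}\cdot\tilde q_{it}+\ell_t,\qquad \ell_t=x_i^*\cdot(\tilde q_{it}+D_i^\top\tilde x_{it}).
\]
By Claim \ref{claim:waves}, and because $S_{ii}=0$, the term $\ell_t$ is a fixed linear function of $e_t+\varepsilon_t$ and $f_{Ft}$. Substituting $f_{Ft}=(\tilde x_{F,t+1}-\tilde x_{Ft})/\eta_t$ and summing by parts,
\begin{align*}
\E\sum_{t\le T}\ell_t&\le C\Big(1+\sum_{t\le T}|e_t|+\frac{\E|\tilde x_{F,T+1}|}{\eta_T}+\sum_{t\le T}\zeta_t\E|\tilde x_t|\Big)\\
&\le\frac{\E|\tilde x_{F,T+1}|^2}{2\eta_T}+\frac\beta2\sum_{t\le T}\E|\tilde x_t|^2+o(T).
\end{align*}
Adding this to \eqref{eq:energy} bounds the total gain by $o(T)$, uniformly over deviations. \qed

\subsection{Proof of Theorem \ref{thm:main} (Uniqueness)}\label{app:main}

We use two standard facts from analysis.
\begin{enumerate}
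\item[(F1)] \emph{Alexandrov's theorem} (Villani, 2009, Theorem 14.25). Let $\Phi$ be a finite convex function on an open convex set. At almost every $u_0$ there is a symmetric positive semidefinite matrix $A$ such that every subgradient at $u_0+u$ equals $\nabla\Phi(u_0)+Au+o(|u|)$.
\item[(F2)] \emph{Slicing} (see Ambrosio et al., 2000, Section 3.11). Let $f$ be a bounded Borel function on an open convex set, and suppose that $t\mapsto f(y+te)+Ct$ is nondecreasing for every $y$. Then the distributional derivative $\partial_ef$ is a Radon measure. The density of its absolutely continuous part is the pointwise derivative of $f$ in direction $e$.
\end{enumerate}

We describe demand by $y$ instead of $a$, and write $\Theta$ also for its image. Fix an admissible path $(y_t^0)$ with limit $y^0$, and an open ball $\Omega\subseteq\Theta$ around $y^0$. For $y\in\Omega$, ``path $y$'' means the path $(y_t^0+y-y^0)$. Let $r_{it}(y)=(v_{it},w_{it})$ be firm $i$'s play on this path, and let $r_i(y)=(v_i(y),w_i(y))$ be the point at which it settles. These limits are Borel functions of $y$, and $v(y)=y+Sw(y)$. We must show that $w(y^0)=0$.

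Let $E_i$ be the inclusion of firm $i$'s coordinates into $\R^k$. For $u=(g,h)\in\R^{k_i}\times\R^{k_i}$ put
\[
Ju=(g,-h),\qquad L_iu=E_ig+SE_ih .
\]
If firm $i$'s play settles at $r$, then its average profit converges to $r\cdot Jr$. Put $V_i(y)=r_i(y)\cdot Jr_i(y)$. Posting zero prices earns zero, so $|w_i|\le|v_i|$. Hence $|w|\le|y|+\sigma|w|$, and $w$ is bounded on $\Omega$.

\paragraph{Step 1: Combining histories.}
A \emph{record} of firm $i$ is a sequence $(v_{it},w_{it})_t$, or equivalently a sequence of its prices and sales, in which each price is the one that its algorithm prescribes after the earlier entries. Any profile of $n$ sequences determines a demand path, namely $y_t=v_t-Sw_t$. Induction on $t$ gives two facts.
\begin{itemize}
\item If all the sequences are records, then they are the play on this path.
\item If all except firm $i$'s are records, then they are the play on this path when firm $i$ deviates to posting the prices in its sequence.
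\end{itemize}
Moreover, adding $(\xi_t)$ to firm $i$'s sequence adds $(L_iJ\xi_t)$ to the demand path.

\paragraph{Step 2: Convexity.}
Start from the play on path $y$, and add the constant $Ju$ to firm $i$'s sequence. The demand path becomes path $y+L_iu$, so on that path firm $i$ has a deviation that settles at $r_i(y)+Ju$. Whenever $y$ and $y+L_iu$ lie in $\Omega$, robustness therefore gives
\begin{equation}\label{eq:IC}
V_i(y+L_iu)\ge V_i(y)+2r_i(y)\cdot u+u\cdot Ju .
\end{equation}
Apply this at each base point $y+L_iu$. It shows that $u\mapsto\frac12\big(V_i(y+L_iu)-u\cdot Ju\big)$ has the subgradient $r_i(y+L_iu)-Ju$ at every $u$. This function is therefore convex, and in particular continuous. Define
\[
d(u)=r_i(y+L_iu)-r_i(y)-Ju .
\]
Call $y$ \emph{smooth for $i$} if $d(u)=A_iu+o(|u|)$ for a symmetric positive semidefinite matrix $A_i$. By (F1), for every $y$ the point $y+L_iu$ is smooth for $i$ for almost every $u$.

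\paragraph{Step 3: A projection.}
Let $y$ be smooth for $i$. Take any record $(\bar r_t)$ of firm $i$ that settles at a point $\bar r$ close to $r_i(y)$, and take a small $u$. Put $d_t=r_{it}(y+L_iu)-r_{it}(y)-Ju$, which settles at $d=d(u)$.

By Step 1, the following two profiles determine the same demand path, namely path $y$ plus $L_iJ(\bar r_t-r_{it}(y))$:
\begin{itemize}
\item the record $(\bar r_t)$, together with the rivals' records from path $y$;
\item the sequence $(\bar r_t+d_t)$, together with the rivals' records from path $y+L_iu$.
\end{itemize}
This path settles close to $y$, so it is admissible. The first profile is the equilibrium play on it, and the second results from a deviation. Hence $(\bar r+d)\cdot J(\bar r+d)\le\bar r\cdot J\bar r$.

Next combine $(\bar r_t)$ with the rivals' records from path $y+L_iu$. The resulting path settles at $y+L_iJ(\bar r-r_i(y)-d)$, so it too is admissible. On it, the deviation $(\bar r_t-d_t)$ induces the rivals' records from path $y$. Hence $(\bar r-d)\cdot J(\bar r-d)\le\bar r\cdot J\bar r$.

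Together these inequalities give $2|\bar r\cdot Jd(u)|\le|d(u)|^2$. Dividing by $|u|$ and letting $u\to0$ along rays, we obtain
\begin{equation}\label{eq:orth}
A_iJ\bar r=0\quad\text{for every record of firm $i$ whose limit $\bar r$ is close to $r_i(y)$.}
\end{equation}
Apply \eqref{eq:orth} to $r_i(y)$ and to $r_i(y+L_iu)=r_i(y)+(J+A_i)u+o(|u|)$. This yields $A_i+A_iJA_i=0$, which has two consequences.

First, $(-JA_i)^2=-JA_i$. So $-JA_i$ is a projection, and $\operatorname{rank}A_i=\tr(-JA_i)$.

Second, if $(\gamma,\delta)=A_iu\ne0$, then $|\gamma|^2-|\delta|^2=u\cdot A_iJA_iu=-u\cdot A_iu<0$. So the map $(\gamma,\delta)\mapsto\delta$ is injective on the range of $A_i$, and $\operatorname{rank}A_i\le k_i$. If equality holds, the range is $\{(\Gamma_i\delta,\delta):\delta\in\R^{k_i}\}$ for a matrix $\Gamma_i$ with $\|\Gamma_i\|<1$. In that case \eqref{eq:orth} says that every nearby limit $\bar r=(\bar v,\bar w)$ satisfies
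\begin{equation}\label{eq:linear}
\bar w=\Gamma_i^\top\bar v .
\end{equation}

\paragraph{Step 4: Induction on sets of firms.}
For a set of firms $H$, let $Y_H=\Omega\cap\big(y^0+\sum_{i\in H}\operatorname{range}L_i\big)$, with the Lebesgue measure of its affine hull. We prove by downward induction on $H$ that $w=0$ almost everywhere on $Y_H$. Since $Y_\emptyset=\{y^0\}$, this proves the theorem.

Suppose that the statement holds for all strict supersets of $H$, and let $j\notin H$. By Fubini's theorem, for almost every $y\in Y_H$ we have $w(y+L_ju)=0$ for almost every small $u=(g,h)$. At such points $V_j(y+L_ju)=|y_j+g|^2$, because $S_{jj}=0$. By continuity this equality holds for all small $u$, and then \eqref{eq:IC} forces $r_j(y)=(y_j,0)$. Thus
\begin{equation}\label{eq:outside}
w_j=0\quad\text{and}\quad(Sw)_j=0\qquad\text{almost everywhere on $Y_H$, for every $j\notin H$.}
\end{equation}
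If $H$ is empty, we are done. Otherwise we continue with Steps 5 and 6.

\paragraph{Step 5: Counting dimensions.}
By Step 2 and Fubini's theorem, almost every $y\in Y_H$ is smooth for every $i\in H$. (The exceptional set is Borel, since twice differentiability of a convex function can be tested on rational increments.)

Let $l$ run over the products of the firms in $H$, and let $e_l$ be the corresponding unit vector. Both $e_l$ and $Se_l$ are tangent to $Y_H$. By \eqref{eq:outside}, the vector field $Sw$ on $Y_H$ can be written in two ways:
\[
\sum_lw_l\,Se_l=Sw=\sum_l(Sw)_l\,e_l\qquad\text{almost everywhere.}
\]
Taking its divergence within $Y_H$ gives, in the sense of distributions,
\begin{equation}\label{eq:div}
\sum_l\partial_{Se_l}w_l=\sum_l\partial_{e_l}(Sw)_l .
\end{equation}
Subgradients of a convex function are monotone. So by Step 2, $w_l(y+tSe_l)+t$ and $(Sw)_l(y+te_l)$ are nondecreasing in $t$. By (F2), every term of \eqref{eq:div} is a measure. Comparing absolutely continuous parts, we see that \eqref{eq:div} also holds almost everywhere for the pointwise derivatives.

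The two components of $d(g,h)$ are the increment of $(Sw)_i$, and $h$ plus the increment of $w_i$. Hence
\[
\tr(-JA_i)=k_i+\sum_{l\text{ of firm }i}\big(\partial_{Se_l}w_l-\partial_{e_l}(Sw)_l\big).
\]
Summing over $i\in H$ gives $\sum_{i\in H}\operatorname{rank}A_i=\sum_{i\in H}k_i$ almost everywhere. By Step 3, at almost every $y\in Y_H$ each $A_i$ with $i\in H$ has rank $k_i$, and \eqref{eq:linear} holds.

\paragraph{Step 6: Contraction.}
Fix such a point $y$. By Fubini's theorem and Lebesgue's differentiation theorem, we may also assume the following for each $i\in H$:
\begin{itemize}
\item $0$ is a Lebesgue point of $u\mapsto w(y+L_iu)$;
\item \eqref{eq:outside} holds at $y$, and at $y+L_iu$ for almost every small $u$.
\end{itemize}
Put $\Gamma_j=0$ for $j\notin H$, and let $\kappa=\max_j\|\Gamma_j\|<1$.

Fix $i\in H$ and a vector $u$. By the two properties above, there are $t_\nu\downarrow0$ and $u_\nu$ such that $u_\nu/t_\nu\to u$, $w(y+L_iu_\nu)\to w(y)$, and \eqref{eq:outside} holds at $y+L_iu_\nu$. Then $v(y+L_iu_\nu)\to v(y)$ as well. So for large $\nu$, every firm $j$ satisfies $w_j=\Gamma_j^\top v_j$ at both $y$ and $y+L_iu_\nu$.

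Let $v'$ and $w'$ be the increments of $v_{-i}$ and $w_{-i}$ between these two points, so that $|w'|\le\kappa|v'|$. Let $(\gamma,\delta)=d(u_\nu)$. Subtracting the equations $v=y+Sw$ at the two points gives $(\gamma,v')=S(\delta,w')$, with firm $i$'s block listed first. Since $S_{ii}=0$ and $\|S\|=\sigma$,
\[
|\gamma|\le\sigma\kappa|v'|,\qquad |\gamma|^2+(1-\sigma^2\kappa^2)|v'|^2\le\sigma^2|\delta|^2 .
\]
Multiply the second inequality by $\sigma^2\kappa^2$ and use the first. This gives $|\gamma|\le\sigma^2\kappa|\delta|$. Dividing by $t_\nu$ and passing to the limit, we get the same bound for $(\gamma,\delta)=A_iu$. As $u$ was arbitrary, $\|\Gamma_i\|\le\sigma^2\kappa$. Hence $\kappa\le\sigma^2\kappa$, so $\kappa=0$ and $w(y)=0$. This completes the induction. \qed

\subsection{Proof of Theorem \ref{thm:cartel} (Explicit Cartels)}\label{app:cartel}

We again index demand levels by $y$, and $e_i$ is the $i$-th unit vector. Define $v_t$ and $w_t$ from the noise-free sales $a-Bx_t$, so that firm $i$'s expected profit is $\E(v_{it}^2-w_{it}^2)$. Its profit at the naive analytics outcome is $y_i^2$. Put
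\[
U_i(y)=V_i(y)-y_i^2,\qquad M(y)=\limsup_{T\to\infty}\frac1T\sum_{t\le T}\E|w_t|^2 .
\]
These are Borel functions. Since $R^{1/2}(x_t-x^*)=(I+S)w_t$, we have $\Delta\le CM$.

\begin{lem}\label{lem:cartel}
In a robust cartel, $|U_i(y)|\le C|y|^2$. For each $y\in\Theta$ there is a vector $\bar w$ such that
\begin{align}
\textstyle\sum_iU_i(y)&\le2y\cdot S\bar w-(1-\sigma^2)M(y),\label{eq:budget}\\
U_i(y')&\ge U_i(y)+2g(S\bar w)_i+2h\bar w_i-h^2\label{eq:mimic}
\end{align}
for every $i$ and every $y'=y+ge_i+hs_i\in\Theta$. The same holds in an $\epsilon$-robust cartel, with $C\epsilon(1+|y'|^2)$ subtracted from the right side of \eqref{eq:mimic}.
\end{lem}

\begin{proof}
Total daily profit is $|y+Sw_t|^2-|w_t|^2\le|y|^2+2y\cdot Sw_t-(1-\sigma^2)|w_t|^2$. By (i) and (ii) of Definition \ref{def:cartel}, its expected average has $\liminf$ at least $\sum_iV_i\ge0$. So the averages of $\E|w_t|^2$ are bounded. Choose horizons along which they converge to $M(y)$, and along which the averages of $\E w_t$ converge to some $\bar w$. This gives \eqref{eq:budget}. Since $|\bar w|^2\le M$, the right side of \eqref{eq:budget} is at most $C|y|^2$. Together with $U_j\ge-y_j^2$, this bounds each $|U_i|$.

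When the demand level is $y'$, let firm $i$ deviate as follows. It runs its equilibrium strategy on its true sales minus $\sqrt{D_i}(g+h)$. It sends the prescribed messages, and it posts the prescribed price plus $(g-h)/\sqrt{D_i}$. By induction on $t$, the rivals, the mediator and the simulated strategy observe exactly what they would observe in equilibrium at $y$, for the same shocks and randomization. Payments are therefore as at $y$, and firm $i$'s pair $(v_{it},w_{it})$ becomes $(v_{it}+g,w_{it}-h)$. Along the chosen horizons its average payoff tends to
\[
V_i(y)+2g\big(y_i+(S\bar w)_i\big)+g^2+2h\bar w_i-h^2 .
\]
Condition (iii) and $y_i'=y_i+g$ now give \eqref{eq:mimic}.
\end{proof}

We also use the following observation.
\begin{itemize}
\item[(G)] Let $G$ be locally Lipschitz on a half-line of positive numbers, with $G(t)=O(t^2)$ as $t\to\infty$. If $tG'\ge(1+1/\kappa)G$ almost everywhere for some $\kappa\in(0,1)$, then $G\le0$.
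\end{itemize}
Indeed, $G(t)/t^{1+1/\kappa}$ is nondecreasing and tends to zero.

\paragraph{Part 1.}
Here $y$ ranges over $(0,\infty)^2$, $s_1=S_{21}e_2$ and $s_2=S_{12}e_1$. Put $\kappa_1=S_{12}^2$ and $\kappa_2=S_{21}^2$, both of which lie in $(0,1)$. Since $e_i$ and $s_i$ span $\R^2$, inequality \eqref{eq:mimic} shows that $U_i$ is a convex function minus a quadratic. So $U_i$ is locally Lipschitz. Wherever both functions are differentiable, \eqref{eq:mimic} gives
\[
\partial_iU_i=2S_{ij}\bar w_j,\qquad S_{ij}\,\partial_iU_j=2\bar w_j\qquad(j\ne i).
\]
Hence $\partial_i(U_i-\kappa_iU_j)=0$ almost everywhere. It follows that
\[
F_1=\frac{U_2-\kappa_2U_1}{1-\kappa_1\kappa_2}\ \text{ depends only on }y_1,\qquad
F_2=\frac{U_1-\kappa_1U_2}{1-\kappa_1\kappa_2}\ \text{ depends only on }y_2 .
\]
Solving for the $U_i$, we get $U_1=\kappa_1F_1+F_2$ and $U_2=F_1+\kappa_2F_2$. The bound in Lemma \ref{lem:cartel} gives $|F_i(t)|\le Ct^2$. Letting $y_1\downarrow0$ in $U_1\ge-y_1^2$ shows that $F_2\ge0$, and likewise $F_1\ge0$.

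By \eqref{eq:budget}, $U_1+U_2\le y_1\partial_1U_1+y_2\partial_2U_2$ wherever both functions are differentiable. Let $G=\kappa_1F_1+\kappa_2F_2$ and $\kappa=\max(\kappa_1,\kappa_2)$. Taking $y=(t,t)$, we get for almost every $t$
\[
tG'(t)\ge(1+\kappa_1)F_1(t)+(1+\kappa_2)F_2(t)\ge(1+1/\kappa)G(t).
\]
By (G), $G\le0$. So $F_1=F_2=0$, and $U_1=U_2=0$ everywhere. Then \eqref{eq:mimic} gives $\bar w=0$ at every $y$, and \eqref{eq:budget} gives $M=0$.

\paragraph{Part 2.}
By uniqueness, $D$ is a multiple of the identity. So $S=\tau(\one\one^\top-I)$ with $\tau\ne0$ and $(n-1)|\tau|=\sigma<1$. Put $\kappa=|s_i|^2=(n-1)\tau^2$, so that $0<\kappa<1/(n-1)$. The demand levels are $y=t\one$, with $t$ in a half-line of positive numbers. Let $G(t)=\sum_iU_i(t\one)$ and $W=\sum_i\bar w_i$.

Since $\one=e_i+s_i/\tau$, we may sum \eqref{eq:mimic} over $i$ with $h=g/\tau$. This gives
\[
G(t+g)\ge G(t)+2g(1+\kappa)W/\tau-ng^2/\tau^2 .
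\]
So $G$ is locally Lipschitz, and $G'=2(1+\kappa)W/\tau$ almost everywhere. Inequality \eqref{eq:budget} gives $G\le2t\kappa W/\tau$. Hence $tG'\ge(1+1/\kappa)G$, and (G) yields $G\le0$.

\paragraph{Part 3.}
In a symmetric market, the left side of \eqref{eq:cond} equals $(n+2)(n-1)|s_i|^2$, which is less than $n+2$ by the bound on $\kappa$ in Part 2. If $\max_i|s_i|^2\le1/n$, the left side is at most $n+1$. So \eqref{eq:cond} holds in both cases.

By \eqref{eq:cond} we can choose $\lambda>0$ such that $(n+1)|s_i|^2<1+2\lambda$ and $n\lambda<1+|s_i|^2$ for all $i$. Define
\[
K_i=\frac{\lambda e_ie_i^\top+s_is_i^\top}{1+\lambda}.
\]
Since $s_i\perp e_i$, we have $\|K_i\|=\max(\lambda,|s_i|^2)/(1+\lambda)<1$. The choice of $\lambda$ gives $1+\tr K_i>(n+2)\|K_i\|$. Choose $\mu>n+2$ with $1+\tr K_i\ge\mu\|K_i\|$ for all $i$, and put $\rho(y)=(1+|y|^2)^{-\mu/2}$. Then $\int(1+|y|^2)\rho<\infty$, and
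\[
\phi_i:=\rho+\operatorname{div}(\rho K_iy)=\rho\Big(1+\tr K_i-\mu\frac{y\cdot K_iy}{1+|y|^2}\Big)
\]
satisfies $0\le\phi_i\le C\rho$. Also, $\phi_i$ is even in $y_i$, again because $s_i\perp e_i$.

Apply \eqref{eq:mimic} at a point with $y_i=0$, where $U_i=V_i\ge0$, taking $h=0$ and both signs of $g$. This shows that the even part of $U_i$ in $y_i$ is at least $-C\epsilon(1+|y|^2)$. Therefore
\begin{equation}\label{eq:positive}
\int U_i\phi_i\ge-C\epsilon .
\end{equation}

Now let $t\in(0,1]$. Apply \eqref{eq:mimic} with $g=t\lambda y_i/(1+\lambda)$ and $h=t\,(s_i\cdot y)/(1+\lambda)$, so that $y'=y+tK_iy$. When we sum over $i$, the terms in $\bar w$ add up to $2t\,y\cdot S\bar w$. Using \eqref{eq:budget}, we obtain
\begin{equation}\label{eq:sum}
t(1-\sigma^2)M(y)\le\sum_i\big[U_i(y+tK_iy)-(1+t)U_i(y)\big]+C(t^2+\epsilon)(1+|y|^2).
\end{equation}
A change of variables gives $\int U_i(y+tK_iy)\rho(y)\,dy=\int U_i\rho_{i,t}$, where
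\[
\rho_{i,t}(y)=\frac{\rho\big((I+tK_i)^{-1}y\big)}{\det(I+tK_i)}=\rho(y)-t\operatorname{div}(\rho K_iy)+O(t^2)\rho(y).
\]
The remainder is uniform in $y$, because $|y||\nabla\rho|+|y|^2\|\nabla^2\rho\|\le C\rho$. Integrate \eqref{eq:sum} against $\rho$, and use $|U_i|\le C|y|^2$ and \eqref{eq:positive}:
\[
t(1-\sigma^2)\int M\rho\le-t\sum_i\int U_i\phi_i+C(t^2+\epsilon)\le C(t^2+\epsilon).
\]
If $\epsilon=0$, letting $t\downarrow0$ shows that $M=0$ almost everywhere. If $\epsilon>0$, taking $t=\sqrt\epsilon$ gives $\int M\rho\le C\sqrt\epsilon$. The theorem follows, with $\psi$ equal to $\rho$ normalized and written as a density over $a$. \qed

\end{document}
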